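# Black Hole Tomography Beyond Ringdown: Reconstructing the Kerr Horizon from an Arbitrary Waveform

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a quasinormal mode of a Schwarzschild black hole, the radiation entering the horizon can be computed from the radiation reaching null infinity. We extend this "black hole tomography" to Kerr black holes of any spin $|a|<M$ and to arbitrary linear perturbations without incoming radiation. No expansion in quasinormal modes is used. If the perturbation is generated in a bounded region before advanced time $v_0$, an explicit formula recovers $\Psi_0$ on the horizon from $\Psi_4$ at null infinity for all $v>v_0+\frac a2\arctan(a/r_+)$. The delay is below $0.4M$ and vanishes for Schwarzschild. We also prove that the waveform fixes the metric up to gauge on the whole region $v>v_0$, that this region is optimal, and that uniqueness persists to every order of nonlinear perturbation theory.

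## I. Introduction

The radiation that falls into a newly formed black hole cannot be observed. Simulations nevertheless show that it closely follows the radiation that escapes [1]. The aim of black hole tomography is to turn this correlation into a reconstruction of the horizon from the waveform [2, 3].

Ribes Metidieri, Bonga and Krishnan [4] achieved this for quasinormal modes (QNMs) of a Schwarzschild black hole. They expressed the amplitude of each mode of $\Psi_0$ on the horizon $\mathcal H$ through the amplitudes of $\Psi_4$ at future null infinity $\mathcal I^+$. Three restrictions separate their result from a merger remnant.

- The remnant rotates.
- The signal is not a sum of QNMs. It also contains a prompt part and a power-law tail.
- The dynamics is nonlinear.

Outside the QNM setting, the closest work is that of Ma *et al.* [5]. They used the absence of incoming waves to map a numerical waveform, multipole by multipole, to the horizon of a nonrotating remnant. The time from which the result can be trusted was found by fitting QNMs. A related frequency-domain relation, for sources near the horizon, appears in models of echoes [6]. Horizon signals have also been computed from known sources [7].

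On the mathematical side, scattering theory reconstructs a field from its values on both $\mathcal H$ and $\mathcal I^+$ [8]. Support theorems are known for scalar radiation fields on Schwarzschild [9], and unique continuation is known in a neighborhood of infinity [10].

Consider a perturbation of Kerr with no incoming radiation. Suppose that it is source-free outside a bounded region which ends at advanced time $v_0$. Nothing is assumed about the source inside that region. Our main results are as follows.

1. An explicit formula, involving only $M$, $a$ and the waveform, converges to $\Psi_0$ on the horizon for $v>v_0+\frac a2\arctan(a/r_+)$. We give an error bound (Theorem 1).
2. The waveform determines the metric perturbation up to gauge for all $v>v_0$, including on the horizon. The region cannot be enlarged (Theorem 2).
3. The Bondi news determines the nonlinear geometry for $v>v_0$ to every order in perturbation theory (Theorem 3).

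The formula uses the ratio of the asymptotic amplitudes of an outgoing solution, which is not new [5, 6]. Applying this ratio to a general waveform leaves a remainder that depends on the unknown source. Our contribution is to prove that, with a suitable filter, the remainder disappears after an explicit time.

The difficulty is that the sum over multipoles need not converge, and that the spheroidal harmonics of Kerr have branch points at complex frequency. We therefore treat all harmonics together, using the heat semigroup of the angular operator. Filters of this kind go back to Carleman's continuation formulas and to Tataru's work on unique continuation [11].

Section II collects the background. Section III derives an exact relation between $\mathcal H$ and $\mathcal I^+$, and Sec. IV specializes it to QNMs. Section V proves the reconstruction formula. Section VI treats the metric and higher orders, and we conclude in Sec. VII. The Appendix justifies a limit at null infinity.

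## II. Background

### A. Perturbations without incoming radiation

Let $g$ be the Kerr metric with $|a|<M$ and horizon radius $r_+$. We write

$$
\Delta=r^2-2Mr+a^2,\qquad \varpi=r_+^2+a^2,\qquad \kappa=\frac{r_+-M}{\varpi},\qquad \Omega_H=\frac a\varpi .
$$

From Boyer–Lindquist coordinates define $v=t+r_*$, $u=t-r_*$, $\varphi=\varphi_{\rm BL}+r_\sharp$ and $\tilde\varphi=\varphi_{\rm BL}-r_\sharp$. Here $r_*'=(r^2+a^2)/\Delta$, $r_\sharp'=a/\Delta$ and $r_\sharp(\infty)=0$. We work in the ingoing coordinates $(v,r,\theta,\varphi)$ on $r\ge r_+$ unless stated otherwise.

We call a real metric perturbation $h$, smooth up to $\mathcal H=\{r=r_+\}$, **admissible** if there are constants $v_0$, $R>r_+$ and $t_0$ such that:

1. $h$ solves the linearized vacuum equations on $\mathcal V=\{v>v_0\}\cup\{r>R\}$;
2. $h=0$ wherever $u<t_0$ or $v<t_0$.

The second condition excludes incoming radiation.

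This class covers the usual initial value problem. Suppose that vacuum data on a horizon-penetrating spacelike slice agree with a variation of the Kerr parameters for $r\ge R_0$. Subtract that variation, evolve in harmonic gauge, and multiply by a function rising from 0 to 1 just after the slice. The result is admissible and has the same $\Psi_0$ and $\Psi_4$ afterwards. The constant $v_0$ can be taken arbitrarily close to the largest advanced time on the part $r\le R_0$ of the slice.

### B. The Teukolsky equation

Let $\Psi_0$ and $\Psi_4$ be the gauge-invariant linearized Weyl scalars in the Kinnersley tetrad. Set

$$
Z=\Delta^2\Psi_0,\qquad \psi=(r-ia\cos\theta)^4\Psi_4 .
$$

The field $Z$ is smooth at $\mathcal H$. The two quantities we wish to relate are

$$
\Psi_0^{\mathcal H}=\frac{Z|_{r=r_+}}{4\varpi^2},\qquad \Psi_4^{\mathcal I}=\lim_{r\to\infty}r\Psi_4\quad\text{at fixed }u .
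$$

The first is $\Psi_0$ in the Hartle–Hawking tetrad, whose null generator is $\partial_v+\Omega_H\partial_\varphi$. The second is the **waveform**. Both $rZ$ and $r\Psi_4$ extend smoothly to $\mathcal I^+$ (see the Appendix).

Write $\omega=i\partial_v$, $m=-i\partial_\varphi$ and $K=(r^2+a^2)\omega-am$. On quantities of spin weight $s$ define

$$
\eth=\partial_\theta-\frac{m}{\sin\theta}+a\omega\sin\theta-s\cot\theta,\qquad
\eth'=\partial_\theta+\frac{m}{\sin\theta}-a\omega\sin\theta+s\cot\theta .
$$

These operators raise and lower the spin weight. The angular operator on spin weight 2 is

$$
\Lambda(\omega)=-\eth\eth'+6a\omega\cos\theta=\Lambda(0)+a^2\omega^2\sin^2\theta-2am\omega+4a\omega\cos\theta . \tag{1}
$$

The eigenvalues of $\Lambda(0)$ are $(\ell-1)(\ell+2)$. With a prime on a field denoting $\partial_r$, the Teukolsky equation [12] reads

$$
\Delta Z''-(\Delta'+2iK)Z'+(6i\omega r-\Lambda)Z=f . \tag{2}
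$$

For admissible $h$, the source $f$ is smooth and supported in $\{t_0\le v\le v_0,\ r\le R\}$.

### C. Known results

We use three results from the literature.

**Decay** (Millet [13], Theorem 1.1). Let $\mathfrak t$ be a time function equal, up to constants, to $v$ near $\mathcal H$ and to $u$ for large $r$. For all $|a|<M$, a solution of the homogeneous equation (2) with smooth compactly supported data satisfies

$$
|\partial_{\mathfrak t}^pZ|\le C_p\,\mathfrak t^{-p-1/2}\,\frac{r^{9/2}}{(r+\mathfrak t)^{5}},\qquad \mathfrak t\ge1,\quad p\ge0 . \tag{3}
$$

This applies to admissible perturbations, starting from a slice to the future of the source. The operators $\partial_\varphi$ and $\Lambda$ commute with Eq. (2). By elliptic regularity on the sphere, all angular derivatives therefore obey the same bounds.

**The Teukolsky–Starobinsky identities** [14–16]. Wherever $h$ is a vacuum perturbation,

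$$
\tfrac1{16}\Delta^2\partial_r^4Z=\tfrac14\eth^4\psi+3M\partial_t\bar\psi,\qquad
\tilde\partial_r^{\,4}\psi=\tfrac14\eth'^4\Psi_0-3M\partial_t\bar\Psi_0 . \tag{4}
$$

Here $\tilde\partial_r$ is the radial derivative at fixed $(u,\theta,\tilde\varphi)$.

**The Aksteiner–Andersson–Bäckdahl identity** [16]. Wherever $h$ is a vacuum perturbation,

$$
M\mathcal L_{\partial_t}h=\mathcal L_Xg+\mathcal M . \tag{5}
$$

The vector field $X$ is obtained from $h$ by a linear differential operator. The tensor $\mathcal M$ is obtained from $(\Psi_0,\Psi_4)$ by a linear differential operator.

## III. The relationship between $\Psi_0^{\mathcal H}$ and $\Psi_4^{\mathcal I}$

Near $\mathcal I^+$ we have $\partial_r=\tilde\partial_r-2\partial_u+O(1/r)$. The leading order of the first identity in (4) is therefore

$$
\partial_u^4\lim_{r\to\infty}rZ=N,\qquad N:=\tfrac14\eth^4\Psi_4^{\mathcal I}+3M\partial_u\bar\Psi_4^{\mathcal I}. \tag{6}
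$$

The function $N$ is computed from the waveform by differentiation.

We take Fourier transforms with $\int e^{i\omega v}\,dv$ at finite $r$, and with $\int e^{i\omega u}\,du$ on $\mathcal I^+$. For real $\omega$ the operator $\Lambda(\omega)$ is self-adjoint. Its orthonormal eigenfunctions $S_{\ell m}(\theta,\varphi;\omega)$ are the spin-weighted spheroidal harmonics, with eigenvalues $\Lambda_{\ell m}(\omega)$. A subscript $\ell m$ denotes a component of a Fourier transform in this basis.

Fix a real $\omega\ne0$. By (3), $Z_{\ell m}(r,\omega)$ is continuous up to $r_+$ and is $O(r^{-1/2})$ at infinity. It solves (2) with $\Lambda=\Lambda_{\ell m}$. At large $r$ the homogeneous solutions behave as $r^3$ and as

$$
Z^{\rm up}\sim r^{-1}e^{2i\omega r_*}.
$$

Only the second is allowed. The Appendix shows that the limit (6) commutes with the Fourier transform, so that

$$
Z_{\ell m}=\omega^{-4}N_{\ell m}\,Z^{\rm up}\qquad(r\ge R). \tag{7}
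$$

To carry this information to the horizon we use the adjoint equation, with a complex parameter $z$ in place of $\Lambda$:

$$
\Delta P''+(3\Delta'+2iK)P'+(4+10i\omega r-z)P=0 . \tag{8}
$$

Let $P(r;\omega,m,z)$ be the solution that is analytic at $r_+$, with $P(r_+)=1$. Put $k=\omega-m\Omega_H$. The $n$th step of the Frobenius recursion divides by $n(n+2+ik/\kappa)$. Hence $P$ is entire in $z$ and holomorphic in $\omega$ for $\operatorname{Im}\omega<3\kappa$.

For real $\omega\neq0$, the solutions of (8) behave at infinity as $r^{-5}$ and $r^{-1}e^{-2i\omega r_*}$. We can therefore define

$$
A_{\ell m}(\omega)=\lim_{r\to\infty}r\,e^{2i\omega r_*}P(r;\omega,m,\Lambda_{\ell m}). \tag{9}
$$

Now consider

$$
J[P,Z]=\Delta(PZ'-P'Z)-2(\Delta'+iK)PZ .
$$

Equations (2) and (8) give $J'=Pf_{\ell m}$. At infinity, $J[P,Z^{\rm up}]=2i\omega A_{\ell m}$.

At the horizon, $J$ and $Z_{\ell m}$ have finite limits, so $\Delta Z'_{\ell m}$ has one too. This limit is zero, because otherwise $Z_{\ell m}$ would diverge logarithmically. Thus $J(r_+)=-2\varpi(2\kappa+ik)Z_{\ell m}(r_+)$.

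Integrating $J'$ and using (7), we obtain the exact relation

$$
\Psi^{\mathcal H}_{0,\ell m}=\Theta_{\ell m}N_{\ell m}+\frac{1}{8\varpi^3(2\kappa+ik)}\int_{r_+}^RP\,f_{\ell m}\,dr, \tag{10}
$$

with the transfer function

$$
\Theta_{\ell m}(\omega)=\frac{A_{\ell m}(\omega)}{4i\omega^3\varpi^3(2\kappa+ik)}. \tag{11}
$$

The first term in (10) is known from the waveform. The second depends on the unknown source.

## IV. Quasinormal modes

For complex $\omega$ off the imaginary axis, continue $Z^{\rm up}$ analytically and define $A$ by $J[P,Z^{\rm up}]=2i\omega A$. A QNM is a source-free solution that is smooth at $\mathcal H$ and proportional to $Z^{\rm up}$. For such a mode, (10) holds with no remainder.

Take a QNM frequency $\omega$ with $\operatorname{Re}\omega\ne0$, and write the waveform of the mode and its mirror image as

$$
\Psi_4^{\mathcal I}=b\,e^{-i\omega u}\,{}_{-2}S+\overline{b'e^{-i\omega u}\,{}_2S},\qquad \eth^4\,{}_{-2}S=D\,{}_2S .
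$$

By (6) and (10), the coefficient of $e^{-i\omega v}\,{}_2S$ in $\Psi_0^{\mathcal H}$ is

$$
\tfrac14\,\Theta(\omega)\,(Db-12iM\omega b'). \tag{12}
$$

This holds for every $|a|<M$.

For $a=0$ we can compare with Ref. [4]. Take $r_*=r+2M\ln(r/2M-1)$ and $D=(\ell-1)\ell(\ell+1)(\ell+2)$. For real $\omega$, the function $\bar P$ is the regular radial function $X^{(4)}$ of that paper. Write its asymptotic form as $B^{\rm inc}r^{-5}+B^{\rm ref}r^{-1}e^{2i\omega r_*}$, so that $A=\overline{B^{\rm ref}}$. The flux balance of Teukolsky and Press [14] is

$$
(D^2+144M^2\omega^2)\,AB^{\rm ref}+256(2M)^{10}\omega^4(\kappa^2+\omega^2)(4\kappa^2+\omega^2)=256\,\omega^8|B^{\rm inc}|^2 .
$$

Continue this identity to a QNM frequency. There $B^{\rm inc}=0$ and $B^{\rm ref}=2Me^{-4iM\omega}\mathcal F_{\ell mn}$, where $\mathcal F_{\ell mn}$ is the constant of Ref. [4]. We find

$$
\Theta(\omega)=\frac{512\,iM^3\omega(\kappa^2+\omega^2)(2\kappa-i\omega)\,e^{4iM\omega}}{(D^2+144M^2\omega^2)\,\mathcal F_{\ell mn}} .
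$$

The amplitude at $\mathcal I^+$ used in Ref. [4] is $2e^{4iM\omega}b/M$. With this conversion, (12) is the inverse of their relation between $\Psi_0$ at $\mathcal H$ and $\Psi_4$ at $\mathcal I^+$.

## V. Perturbative black hole tomography

### A. The reconstruction formula

We return to a general admissible perturbation. For $0<\epsilon\le1$ define

$$
\boxed{\ \mathcal R_\epsilon(v,\theta,\varphi)=\frac1{2\pi}\int_{\mathbb R}d\omega\,e^{-i\omega v}\sum_{\ell,m}e^{-\epsilon\Lambda_{\ell m}-\epsilon^2M^2\omega^2}\,\Theta_{\ell m}N_{\ell m}\,S_{\ell m}\ } \tag{13}
$$

This expression does not involve $v_0$, $R$ or $f$. Set

$$
\gamma=\frac12\int_{r_+}^\infty\frac{dr}{r^2+a^2},\qquad v_*=v_0+a^2\gamma=v_0+\frac a2\arctan\frac a{r_+}.
$$

Since $|a|<M<r_+$, we have $0\le v_*-v_0<\pi M/8$. Norms on $\mathcal H$ are taken with $dv\,d\Omega$, and the norm of $f$ with $dv\,dr\,d\Omega$.

**Theorem 1.** *Let $|a|<M$ and let $h$ be admissible. Then (13) converges in $L^2(\mathcal H)$. There is a constant $C$, depending only on $M$, $a$ and $R$, such that for all $v_1>v_*$,*

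$$
\|\Psi_0^{\mathcal H}-\mathcal R_\epsilon\|_{L^2(v>v_1)}\le C\epsilon\,\|\Psi_0^{\mathcal H}\|_{H^2}+C\epsilon^{-1/2}e^{-\gamma(v_1-v_*)/\epsilon}\,\|f\|_{L^2}. \tag{14}
$$

*Moreover, as $\epsilon\to0$, $\mathcal R_\epsilon$ converges to $\Psi_0^{\mathcal H}$ with all derivatives, uniformly on $v\ge v_1$.*

The proof moves the frequency contour of the remainder in (10) far into the lower half-plane. This requires one radial and one angular estimate. We write

$$
\omega=\nu-i\eta\quad(\eta\ge0),\qquad z=(x+iy)^2 .
$$

Then $x^2=(|z|+\operatorname{Re}z)/2$ and $y^2=(|z|-\operatorname{Re}z)/2$.

### B. The radial estimate

**Lemma 1.** *Let $L=4+10R|\omega|$, and set*

$$
\rho_R=\int_{r_+}^R\frac{dr}{\sqrt\Delta},\qquad \gamma_R=\frac12\int_{r_+}^R\frac{dr}{r^2+a^2}.
$$

*For $r_+\le r\le R$ and all $m$ and $z$,*

$$
|P|\le e^{\rho_R\sqrt{x^2+L}},\qquad\text{and, if }\eta>0,\qquad |P|\le e^{\gamma_R(x^2+L)/\eta}. \tag{15}
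$$

*Proof.* Put $\mu^2=|z|+L$ and $E=\Delta|P'|^2+\mu^2|P|^2$, so that $E(r_+)=\mu^2$. Since $\operatorname{Re}(2iK)=2\eta(r^2+a^2)$, Eq. (8) gives

$$
E'=-\big[5\Delta'+4\eta(r^2+a^2)\big]|P'|^2+2\operatorname{Re}(wP\bar P'),\qquad w=z+\mu^2-4-10i\omega r .
$$

We have $\big|z+|z|\big|=2|x|\sqrt{|z|}$. The Cauchy–Schwarz inequality then yields

$$
|w|\le2|x|\sqrt{|z|}+2L\le2\mu\sqrt{x^2+L}.
$$

Dropping the negative term in $E'$ gives $E'\le2\sqrt{x^2+L}\,E/\sqrt\Delta$. If instead we complete the square in $|P'|$, we get

$$
E'\le\frac{|w|^2|P|^2}{4\eta(r^2+a^2)}\le\frac{x^2+L}{\eta(r^2+a^2)}\,E .
$$

Integrating these two inequalities, and using $\mu^2|P|^2\le E$, proves (15). ∎

The second bound shows that the growth with angular momentum weakens as the contour is lowered. Its coefficient satisfies $\gamma_R<\gamma$ for every $R$. This is why the delay $v_*-v_0$ does not depend on the size of the source.

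### C. The angular estimate

Let $H_m$ be the space of square-integrable functions of spin weight 2 with azimuthal number $m$.

**Lemma 2.** *Let $\beta=a^2\eta^2+6|a\omega|$. The numerical range and the spectrum of $\Lambda(\omega)$ on $H_m$ lie in the parabolic region $y^2\le\beta$. In the region $y^2\ge\beta+1$ we have $\|(z-\Lambda(\omega))^{-1}\|\le1$.*

*Proof.* Take a unit vector $S$ in the domain of $\Lambda$. Put $p=\eth'(\nu)S$ and $q=a\eta\sin\theta\,S$. The adjoint of $\eth(\omega)$ is $-\eth'(\bar\omega)$, so

$$
\langle-\eth\eth'S,S\rangle=\int(p+iq)\,\overline{(p-iq)}\,d\Omega=\|p\|^2-\|q\|^2+2i\operatorname{Re}\langle p,q\rangle .
$$

This number has modulus at most $\|p\|^2+\|q\|^2$. Its value of $y^2$ is therefore at most $\|q\|^2\le a^2\eta^2$.

The function $z\mapsto y^2$ has Lipschitz constant 1. The term $6a\omega\cos\theta$ in (1) thus adds at most $6|a\omega|$, which proves the claim about the numerical range.

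By (1), $\Lambda(\omega)$ is a bounded perturbation of $\Lambda(0)$ on $H_m$. Its spectrum therefore consists of eigenvalues, and these lie in the numerical range. Outside that range, the resolvent is bounded by the inverse distance to it. For $y^2\ge\beta+1$ this distance is at least 1. ∎

In particular, $\Lambda_{\ell m}\ge-6|a\omega|$ for real $\omega$.

### D. Proof of Theorem 1

Let $G_\epsilon$ be the operator that multiplies each component by $e^{-\epsilon\Lambda_{\ell m}-\epsilon^2M^2\omega^2}$. By Lemma 2, this exponent is at most $9a^2/M^2<9$. Using $|1-e^{-s}|\le e^9|s|$ for $s\ge-9$, we obtain

$$
\|\Psi_0^{\mathcal H}-G_\epsilon\Psi_0^{\mathcal H}\|_{L^2}\le C\epsilon\|\Psi_0^{\mathcal H}\|_{H^2}. \tag{16}
$$

The right side is finite by (3).

For fixed $\epsilon$, the first bound in (15) shows that $e^{-\epsilon\Lambda_{\ell m}-\epsilon^2M^2\omega^2}P$ is bounded uniformly in $r\le R$, $\ell$, $m$ and real $\omega$. By (10), the expression (13) therefore converges in $L^2$, and

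$$
\mathcal R_\epsilon=G_\epsilon\Psi_0^{\mathcal H}-\mathcal E_\epsilon ,
$$

where $\mathcal E_\epsilon$ is the filtered remainder. It remains to bound $\mathcal E_\epsilon$ for $v>v_1$.

*Continuation in frequency.* Let $\Gamma$ be the positively oriented parabola $z=(x+iy_0)^2$, with $x\in\mathbb R$ and $y_0^2=\beta+1$. Define an operator on $H_m$ by

$$
F_m(r,\omega)=\frac1{2\pi i}\int_\Gamma e^{-\epsilon z}P(r;\omega,m,z)\,(z-\Lambda(\omega))^{-1}dz . \tag{17}
$$

On $\Gamma$ we have $|e^{-\epsilon z}|=e^{-\epsilon x^2+\epsilon y_0^2}$, so the integral converges by the two lemmas. Cauchy's theorem lets us replace $\Gamma$ by any wider parabola. The contour can thus be held fixed as $\omega$ varies locally. It follows that $F_m$ is holomorphic for $\eta>0$ and continuous up to $\eta=0$.

For real $\omega$, the operator $F_m$ multiplies $S_{\ell m}$ by $e^{-\epsilon\Lambda_{\ell m}}P(r;\omega,m,\Lambda_{\ell m})$. The Fourier transform of the $H_m$ component of $\mathcal E_\epsilon$ is therefore

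$$
\hat{\mathcal E}_{\epsilon,m}(\omega)=\frac{e^{-\epsilon^2M^2\omega^2}}{8\varpi^3(2\kappa+ik)}\int_{r_+}^RF_m(r,\omega)\hat f_m(r,\omega)\,dr . \tag{18}
$$

No individual spheroidal harmonic appears in (18). The function $\hat f_m$ is entire because $f$ has compact support, and $|2\kappa+ik|\ge2\kappa+\eta$. Hence (18) is holomorphic in the lower half-plane.

In the strip $0\le\eta\le\gamma/\epsilon$, the first bound in (15) gives $\|F_m\|\le C_\epsilon e^{C_\epsilon|\nu|}$. So (18) decays like a Gaussian in $\nu$, and we may move the inversion contour to

$$
\eta=\gamma/\epsilon .
$$

*Estimate on the new contour.* Put $\vartheta=\gamma_R/\gamma<1$. On $\Gamma$, the second bound in (15) gives

$$
|e^{-\epsilon z}P|\le e^{-\epsilon(1-\vartheta)x^2}\,e^{\epsilon(y_0^2+L)} .
$$

Also $|dz|\le2(|x|+y_0)\,dx$. Since $\epsilon|\omega|\le\epsilon|\nu|+\gamma$, we have

$$
\epsilon y_0\le C(1+\epsilon|\nu|),\qquad \epsilon(y_0^2+L)\le a^2\gamma\eta+C(1+\epsilon|\nu|).
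$$

Performing the Gaussian integral over $x$ in (17) yields

$$
\|F_m\|\le C\epsilon^{-3/2}\,e^{a^2\gamma\eta+C\epsilon|\nu|}.
$$

The last term in the exponent is absorbed by $|e^{-\epsilon^2M^2\omega^2}|=e^{M^2\gamma^2-\epsilon^2M^2\nu^2}$. The denominator in (18) supplies a factor $C\epsilon$. Uniformly in $\nu$ and $m$, we therefore have

$$
\|\hat{\mathcal E}_{\epsilon,m}(\nu-i\eta)\|\le C\epsilon^{-1/2}e^{a^2\gamma\eta}\int_{r_+}^R\|\hat f_m(r,\nu-i\eta)\|\,dr .
$$

Apply Plancherel's theorem and sum over $m$. Because $f=0$ for $v>v_0$,

$$
\|e^{\eta v}\mathcal E_\epsilon\|_{L^2}\le C\epsilon^{-1/2}e^{a^2\gamma\eta}\|e^{\eta v}f\|_{L^2}\le C\epsilon^{-1/2}e^{\eta v_*}\|f\|_{L^2}.
$$

Restricting to $v>v_1$ and adding (16) proves (14).

*Derivatives.* The operator $Q=\Lambda-M^2\partial_v^2$ is elliptic on $\mathcal H$ and does not enlarge the support of $f$. Multiplying (10) by $(\Lambda_{\ell m}+M^2\omega^2)^j$ and repeating the argument shows that $Q^j(\Psi_0^{\mathcal H}-\mathcal R_\epsilon)\to0$ in $L^2(v>v_1)$. This holds for every $j$ and every $v_1>v_*$. Interior elliptic estimates and Sobolev embedding give the last assertion of the theorem. ∎

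### E. The horizon shear

The shear of the horizon generators obeys $(\partial_v+\Omega_H\partial_\varphi-\kappa)\sigma=\Psi_0^{\mathcal H}$ [17]. Its bounded solution is

$$
\sigma(v,\theta,\varphi)=-\int_0^\infty e^{-\kappa s}\,\Psi_0^{\mathcal H}(v+s,\theta,\varphi+\Omega_Hs)\,ds .
$$

Only later times enter. Theorem 1 therefore also reconstructs the shear for $v>v_*$. It does so by replacing $\Theta_{\ell m}$ in (13) with $-\Theta_{\ell m}/(\kappa+ik)$.

## VI. The metric and higher orders

### A. The linearized metric

At the level of uniqueness the delay can be removed, and the whole metric is determined. Since differences of admissible perturbations are admissible, it suffices to consider a vanishing waveform.

**Theorem 2.** *Let $h$ be admissible with $\Psi_4^{\mathcal I}=0$. Then $h=\mathcal L_\xi g$ on $\mathcal V$. The vector field $\xi$ is smooth up to $\mathcal H$ and vanishes wherever $u<t_0$ or $v<t_0$.*

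The region is optimal. Any $h$ with compact support in $\{t_0<v<v_0,\ r<R\}$ is admissible and has zero waveform. Its $\Psi_0$ can be made nonzero at any chosen point of that set, including points of $\mathcal H$.

*Proof. The far region.* We have $N=0$, so (7) gives $\Psi_0=0$ for $r>R$. By the second identity in (4), $\psi=\sum_{j\le3}c_j(u,\theta,\tilde\varphi)\,r^j$ there, with $c_3=\Psi_4^{\mathcal I}=0$.

In outgoing coordinates the Teukolsky equation for $\psi$ is

$$
\Delta\tilde\partial_r^2\psi+(2iK-\Delta')\tilde\partial_r\psi-(6i\omega r+\Lambda_{-2})\psi=0,
$$

where $\Lambda_{-2}$ is an angular operator independent of $r$. If $c_j$ is the highest nonzero coefficient, the terms of order $r^{j+1}$ give $(j-3)\partial_uc_j=0$. But $c_j$ vanishes at early times. Hence $\psi=0$.

Equation (5) now gives $M\mathcal L_{\partial_t}h=\mathcal L_Xg$ for $r>R$. Consequently $h=\mathcal L_\xi g$ there, with $\xi=M^{-1}\int_{-\infty}^tX\,dt$. This step is a retarded version of Wald's theorem [18].

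*Continuation inward.* We use the following fact. Two local solutions of $\mathcal L_\xi g=h$ differ by a Killing field, and local Killing fields of Kerr extend globally. So if $h$ is locally pure gauge on a simply connected open set, it is pure gauge on that set.

Let $\mathcal C$ be the set of points of $\{v>v_0,\ r>r_+\}$ near which $h$ is not pure gauge. It is relatively closed and lies in $r\le R$. Suppose that it contains a point with coordinates $v_p$ and $r_p$.

Choose a smooth function $\chi\le0$ on $(v_0,\infty)$ that vanishes at $v_p$, tends to $-\infty$ at both ends, and satisfies

$$
\chi'>-\min_{r_p\le r\le R}\frac{\Delta}{2(r^2+a^2)} .
$$

Put $\Phi=r+\chi(v)$. The set $\{\Phi\ge r_p,\ r\le R\}$ is compact and lies in $\{v>v_0,\ r\ge r_p\}$. So $\Phi$ attains a maximum over $\mathcal C$, at some point $q$ in this set. At $q$,

$$
(r^2+a^2\cos^2\theta)\,g^{-1}(d\Phi,d\Phi)=\Delta+2(r^2+a^2)\chi'+a^2\sin^2\theta\,\chi'^2>0,
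$$

so the level surface is timelike.

Take an analytic timelike hypersurface through $q$ that otherwise lies in $\{\Phi>\Phi(q)\}$. Introduce Gaussian normal coordinates $(n,x^i)$ on a small box around $q$, with $\Phi$ increasing in $n$. As in unique continuation results for Einstein metrics [19], we pass to the corresponding Gaussian gauge.

The half-box $n>0$ misses $\mathcal C$, so $h=\mathcal L_{\xi_0}g$ there for some $\xi_0$. Extend $\xi_0$ to the whole box by integrating

$$
2\partial_n\xi_0^n=h_{nn},\qquad g_{ij}\partial_n\xi_0^j+\partial_i\xi_0^n=h_{ni}
$$

from a surface $n=\text{const}>0$. Then $\tilde h=h-\mathcal L_{\xi_0}g$ satisfies $\tilde h_{n\mu}=0$ and vanishes for $n\ge0$.

In this gauge, the tangential components of the linearized Ricci equation express $\partial_n^2\tilde h_{ij}$ through derivatives of $\tilde h_{kl}$ of order at most two, with at most one $n$-derivative. The coefficients are analytic. Holmgren's theorem for noncharacteristic systems [20] gives $\tilde h=0$ near $q$. This contradicts $q\in\mathcal C$, so $\mathcal C$ is empty.

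The interior of $\mathcal V$ is simply connected, so $\xi$ extends to all of it. Finally, $\mathcal L_\xi g=h$ implies a linear transport equation for $(\xi,\nabla\xi)$ along each radial line, with coefficients and source smooth at $r_+$. Hence $\xi$ is smooth up to $\mathcal H$. ∎

### B. All orders in perturbation theory

Consider two formal series

$$
g_\lambda=g+\sum_{n\ge1}\lambda^nh_n,\qquad \tilde g_\lambda=g+\sum_{n\ge1}\lambda^n\tilde h_n,
$$

with coefficients smooth on $r\ge r_+$. We make three assumptions.

1. Both series solve the nonlinear vacuum equations on $\mathcal V$, order by order in $\lambda$.
2. They coincide wherever $u<t_0$ or $v<t_0$. For example, both may be Kerr there.
3. For large $r$, both are in Bondi–Sachs form, with the usual smooth expansions in $1/r$, in one fixed Bondi chart of the background [21].

The third assumption is what allows their news tensors to be compared.

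**Theorem 3.** *Suppose that the two Bondi news tensors agree through order $\lambda^n$. Then for every $v_1>v_0$ there is a formal diffeomorphism, equal to the identity for large $r$, that maps $\tilde g_\lambda$ to $g_\lambda$ through order $\lambda^n$ on $\{v>v_1,\ r\ge r_+\}$.*

*Proof.* We argue by induction. Suppose that the coefficients of order less than $j\le n$ agree on a region $\mathcal V_j=\{v>v^{(j)}\}\cup\{r>R^{(j)}\}$ contained in $\mathcal V$, with $v^{(j)}<v_1$. For $j=1$ we take $\mathcal V_1=\mathcal V$.

On $\mathcal V_j$ the nonlinear terms in the two equations of order $\lambda^j$ are identical. The difference $h=\tilde h_j-h_j$ is therefore an admissible linear perturbation. It is in linearized Bondi gauge for large $r$. Its waveform is a constant multiple of the $u$-derivative of the difference of the news at order $\lambda^j$, and so it vanishes.

Theorem 2 gives $h=\mathcal L_\xi g$ on $\mathcal V_j$, with $\xi=0$ at early times. For large $r$, the field $\xi$ preserves the Bondi gauge and fall-off conditions. It is therefore a BMS generator, determined by $u$-independent data on the sphere [21]. Since it vanishes at early $u$, it vanishes for all large $r$.

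Multiply $\xi$ by a cutoff supported in $\mathcal V_j$ and equal to 1 on a slightly smaller region $\mathcal V_{j+1}$ of the same form, with $v^{(j+1)}<v_1$. Apply $\exp(-\lambda^j\mathcal L_\xi)$ to $\tilde g_\lambda$. This preserves the three assumptions, the lower-order coefficients and the news at every order. The two series now agree through order $\lambda^j$ on $\mathcal V_{j+1}$, which completes the induction. ∎

The agreement includes all transversal derivatives at $r=r_+$. The news therefore fixes the perturbative horizon geometry for $v>v_0$, including its quadratic and higher response. Moreover, at the first order at which two news tensors differ, Theorem 1 computes the resulting difference in $\Psi_0^{\mathcal H}$.

## VII. Conclusions

Black hole tomography requires neither spherical symmetry nor a QNM expansion. For any subextremal Kerr black hole without incoming radiation, Eq. (13) recovers the infalling radiation from the full waveform, prompt part and tail included. The relation of Ref. [4] is the special case of one QNM at $a=0$. Uniqueness holds on the optimal region and extends to all perturbative orders.

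Several questions remain open. For $a\ne0$ we have an explicit formula only for $v>v_*$, although uniqueness holds for $v>v_0$. Theorem 1 assumes that the waveform is known exactly, at all angles and times. The transfer function is large at low frequencies and high multipoles, where the potential barrier is nearly opaque, and we have not estimated the resulting amplification of noise. Theorem 3 concerns formal series and does not establish uniqueness for exact nonlinear solutions. Finally, the extremal case is not covered.

## Appendix: The limit at null infinity

For $r>R$ we use the coordinates $(u,r,\theta,\tilde\varphi)$, with $\omega=i\partial_u$ and $m=-i\partial_{\tilde\varphi}$. Equation (2) becomes

$$
\Delta\tilde\partial_r^2Z+(2iK-\Delta')\tilde\partial_rZ+\Big(10i\omega r-\frac{4iK\Delta'}{\Delta}-\Lambda\Big)Z=0 .
$$

For $W=rZ$, the terms of order $r^{-1}\partial_uW$ cancel, leaving

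$$
\tilde\partial_r\big(\tilde\partial_rW-2\partial_uW+r^{-1}\mathcal AW\big)=r^{-2}\mathcal BW . \tag{A1}
$$

Here $\mathcal A$ and $\mathcal B$ are differential operators in $(u,\theta,\tilde\varphi)$ with coefficients smooth in $1/r$.

In the coordinate $1/r$, Eq. (A1) is a wave equation for the conformally rescaled metric, with coefficients smooth at $\mathcal I^+$. Since $W$ vanishes for $u<t_0$, it extends smoothly to $\mathcal I^+$. The same standard argument applies to $r^{-3}\psi$.

Now take $W=r\,\partial_u^3Z$, which also solves (A1). By (3), $W$ and all its derivatives in $(u,\theta,\tilde\varphi)$ are $O\big(r^{1/2}(1+|u|)^{-7/2}\big)$. Integrating (A1) from $r$ to infinity and using (6) gives

$$
2N=2\partial_uW-\tilde\partial_rW-r^{-1}\mathcal AW-\int_r^\infty r'^{-2}\mathcal BW\,dr' .
$$

Average this identity over $r_1\le r\le2r_1$. Each of the last three terms is then $O\big(r_1^{-1/2}(1+|u|)^{-7/2}\big)$. Hence $N$ is integrable, and the average of $\partial_uW$ converges to $N$ in $L^1(du\,d\Omega)$ as $r_1\to\infty$.

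The $\ell m$ component of the Fourier transform of $\partial_uW$ is $\omega^4r\,e^{-2i(\omega r_*-mr_\sharp)}Z_{\ell m}$. As $r\to\infty$, this tends to $\omega^4$ times the coefficient of $Z^{\rm up}$ in $Z_{\ell m}$. Its average has the same limit, which proves (7).

## References

[1] P. Mourier *et al.*, Phys. Rev. D **103**, 044054 (2021); N. Khera *et al.*, Phys. Rev. Lett. **131**, 231401 (2023).

[2] A. Ashtekar, N. Khera, M. Kolanowski and J. Lewandowski, arXiv:2112.05608.

[3] A. Ashtekar and B. Krishnan, arXiv:2502.11825; A. Ashtekar, arXiv:2611.36713.

[4] A. Ribes Metidieri, B. Bonga and B. Krishnan, arXiv:2501.08964.

[5] S. Ma *et al.*, Phys. Rev. D **105**, 104007 (2022).

[6] E. Maggio, A. Testa, S. Bhagwat and P. Pani, Phys. Rev. D **100**, 064056 (2019).

[7] A. Cipriani, F. Fucito, C. Heissenberg, J. F. Morales and R. Russo, arXiv:2602.05766; B. Black, arXiv:2610.39729.

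[8] M. Dafermos, I. Rodnianski and Y. Shlapentokh-Rothman, arXiv:1412.8379; H. Masaood, arXiv:2007.13658.

[9] D. Baskin and F. Wang, arXiv:1305.5273.

[10] S. Alexakis, V. Schlue and A. Shao, arXiv:1312.1989.

[11] L. Aizenberg, *Carleman's Formulas in Complex Analysis* (Kluwer, 1993); D. Tataru, Commun. Partial Differ. Equ. **20**, 855 (1995).

[12] S. A. Teukolsky, Astrophys. J. **185**, 635 (1973).

[13] P. Millet, arXiv:2302.06946.

[14] S. A. Teukolsky and W. H. Press, Astrophys. J. **193**, 443 (1974).

[15] R. Berens, T. Gravely and A. Lupsasca, arXiv:2403.20311.

[16] S. Aksteiner, L. Andersson and T. Bäckdahl, arXiv:1601.06084.

[17] E. Poisson, arXiv:gr-qc/0407050.

[18] R. M. Wald, J. Math. Phys. **14**, 1453 (1973).

[19] O. Biquard, Math. Res. Lett. **15**, 1091 (2008).

[20] F. John, Commun. Pure Appl. Math. **2**, 209 (1949).

[21] R. Sachs, Phys. Rev. **128**, 2851 (1962); N. T. Bishop and L. R. Venter, Phys. Rev. D **73**, 084023 (2006).
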